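\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dgm}{\mathrm{Dgm}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\coh}{\mathrm{cohcost}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\Dm}{D_{\mathrm{match}}}

\begin{document}

\title[Coherent matchings and lines of slope 1]{Coherent matchings, interleavings and lines of slope 1 in multidimensional persistent homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cerri, Ethier and Frosini studied the coherent matching distance between two sufficiently regular $\R^2$-valued functions, over a bounded region of lines where the points of their persistence diagrams stay apart. They showed that it is attained on a line of slope $1$ or on the boundary of the region. We extend this distance to arbitrary continuous $\R^m$-valued functions and to the space of all lines, and prove that it is then always attained on a line of slope $1$. We also prove a maximum principle for continuous deformations. It shows that, for limits of finitely presented persistence modules, the interleaving distance is exactly the length metric defined by the diagrams on lines of slope $1$. The corresponding earlier result loses a factor $34$, uses lines of all slopes, and requires finite presentation.
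\end{abstract}

\maketitle

\section*{Introduction}

A continuous function $f:X\to\R^m$ filters the space $X$ by the sets $\{f\preceq x\}$, and multidimensional persistent homology records how the homology of these sets depends on $x\in\R^m$. For $m\ge2$ this information is commonly examined one line at a time. A line $L(t)=p+tv$ with $\min_iv_i=1$ gives the real-valued function $f_L:=\max_i(f_i-p_i)/v_i$, and hence a persistence diagram $\dgm(f_L)$. The matching distance $\Dm(f,g)$ is the supremum over $L$ of the bottleneck distance between $\dgm(f_L)$ and $\dgm(g_L)$ \cite{CDFFL}. We say that $L$ has \emph{slope $1$} if $v=\one:=(1,\dots,1)$, and we write $D_1(f,g)$ for the supremum over these lines only.

Numerical experiments with $m=2$ led Cerri, Ethier and Frosini \cite{CEF19} to ask whether the lines of slope $1$ suffice to compare $f$ and $g$. They addressed this question for the \emph{coherent matching distance} $CD_U$, in which the matching must vary continuously as the line moves in a connected open set $U$. Their main theorem \cite[Thm.~5.4]{CEF19} states that $CD_U(f,g)$ is attained on a line of slope $1$ \emph{or on the boundary of $U$}. It assumes that $m=2$, that $f$ and $g$ are smooth and ``normal'' functions on a closed manifold, and that $U$ is relatively compact with $C^1$ boundary. It also assumes that, over $U$, the points of each diagram keep a fixed distance from one another and from the diagonal. Thus $U$ must stop short of every line where two points collide or a point is created, and the boundary cannot be disposed of by enlarging $U$.

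Our first purpose is to remove these restrictions together with the boundary alternative. We define a coherent matching as a continuously varying relation between the two diagrams that contains a matching on every line. This makes sense for all continuous functions on a finitely triangulable space, for all $m$ and for all sets of lines, and it gives back $CD_U$ in the setting of \cite{CEF19}. On the space $\Lambda$ of all lines, we prove that there are an optimal coherent matching $R$ and a line $\hat L$ of slope $1$ with
\[
CD_\Lambda(f,g)=\cost(R_{\hat L})
\]
(Theorem~\ref{main}). The same holds after deleting finitely many lines. For smaller sets $U$ we identify the part of the boundary that can matter, and the theorem of \cite{CEF19} becomes a special case.

The proof keeps the central idea of \cite{CEF19}, which is to rotate a line around the point where a class is born or dies. Two further ingredients are needed. The extended Pareto grid, which requires smoothness, is replaced by a local property of persistent Betti numbers. Moreover, points may now be created during the rotation, so its centre has to be changed along the way.

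Our second purpose concerns stability. Because of monodromy, coherence from line to line is incompatible with unconditional stability (Example~\ref{unstable}). We therefore also consider coherence along a continuous deformation of one function, or persistence module, into another. Here the maximum principle takes a stronger form: the diagrams on lines of slope $1$ control the whole module. For the interleaving distance $d_I$ we obtain
\[
d_I(M,N)=\inf\{\text{$D_1$-length of a $d_I$-continuous path from $M$ to $N$}\}
\]
(Theorem~\ref{isometry}). This holds in the class of limits of finitely presented modules, which contains the modules of all the functions considered above. Some form of coherence is indispensable in both results, since $D_1(f,g)$ can vanish while $\Dm(f,g)/\|f-g\|_\infty$ is arbitrarily close to $1$.

Section~\ref{setting} fixes the notation. Section~\ref{position} locates births and deaths without smoothness assumptions. In Section~\ref{coherent} we extend the coherent matching distance, and in Section~\ref{maximum} we prove that it is attained on a line of slope $1$. Section~\ref{deformations} treats deformations. Section~\ref{classical} compares our results with the classical matching distance.

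\subsection*{Related literature}
Coherent matchings were introduced in \cite{CEF16}, after the discovery of monodromy in \cite{CEF13}. Later work on lines of slope $1$ has concentrated on $\Dm$ with $m=2$. For regular smooth functions, $\Dm$ is attained on a line of slope $1$, a vertical or horizontal line, or a line in a special set \cite{EFQT}; this list is reduced in \cite{FMQT}. For finitely presented modules, finite sets of candidate lines are given in \cite{KLO,BBHLMS}. All these descriptions include lines of other slopes.

The closest predecessor of Theorem~\ref{isometry} is due to Vipond \cite{Vi}. For finitely presented modules he proved that the length metric induced by $\Dm$ along $d_I$-continuous paths lies between $d_I/34$ and $d_I$. His work was inspired by a result on Reeb graphs \cite{CO}. Exact identities for length metrics are known for merge trees \cite{BG} and for rectangle-decomposable modules \cite{AN}; the latter concerns the bottleneck distance between decompositions. The multidimensional interleaving distance is studied in \cite{Le}, and the inequality $\Dm\le d_I$ is proved in \cite{La}. Section~\ref{position} is close in spirit to the study of cornerpoints in \cite{CL}. The smoothing used in Section~\ref{deformations} comes from \cite{CSGO}.

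\section{Mathematical setting}\label{setting}

\subsection{Persistence diagrams}
Let $\Delta^*$ be the set of pairs $A=(A_1,A_2)$ with $-\infty<A_1<A_2\le\infty$. Such a pair is \emph{proper} if $A_2<\infty$. We add one point $\Delta$, representing the diagonal. The \emph{height} of a point is $h(A):=(A_2-A_1)/2$, with $h(\Delta):=0$. As in \cite{CEF19}, we use the complete extended metric
\[
d(A,\Delta):=h(A),\qquad d(A,B):=\min\bigl\{\|A-B\|_\infty,\max\{h(A),h(B)\}\bigr\},
\]
where $\infty-\infty=0$. If $d(A,B)<h(A)$, then $B\ne\Delta$ and $d(A,B)=\|A-B\|_\infty$.

A \emph{diagram} is a multiset in $\Delta^*$ having finitely many points of height greater than $\eta$ for each $\eta>0$, together with $\Delta$. Its underlying set is compact and countable. A \emph{matching} between two diagrams is a partial bijection between their points other than $\Delta$, counted with multiplicity, the remaining points being paired with $\Delta$. Its \emph{graph} consists of the resulting pairs and $(\Delta,\Delta)$. Its \emph{cost} is the supremum of $d$ on the graph. The bottleneck distance $d_B$ is the infimum of the costs.

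\begin{lemma}\label{limit}
Let $(\sigma_n)$ be a sequence of matchings between two fixed diagrams. After passing to a subsequence, there is a matching each of whose pairs is a limit of pairs of the $\sigma_n$. In particular, $d_B$ is attained.
\end{lemma}

\begin{proof}
Regard the copies of a multiple point as distinct. By a diagonal extraction, we may assume that the partner of each point $A\neq\Delta$ of either diagram is eventually constant, or else takes each value only finitely often. In the second case it tends to $\Delta$. Pair $A$ with its eventual partner in the first case and with $\Delta$ in the second.
\end{proof}

\subsection{Persistence modules and admissible lines}
Fix $m\ge2$ and a field. For $x,y\in\R^m$ we write $x\preceq y$ if $x_i\le y_i$ for all $i$, and $x\prec y$ if $x_i<y_i$ for all $i$. For $a\in\R$ we abbreviate $x+a\one$ to $x+a$. All norms are sup-norms.

A \emph{module} $M$ is a functor from $(\R^m,\preceq)$ to vector spaces. Its persistent Betti number $\beta(x,y)$ is the rank of $M(x)\to M(y)$. A \emph{$\delta$-interleaving} between $M$ and $N$ consists of natural maps $M(x)\to N(x+\delta)$ and $N(x)\to M(x+\delta)$ whose two composites are structure maps. The infimum of such $\delta$ is $d_I(M,N)$. We call $M$ \emph{approximable} if it is a $d_I$-limit of finitely presented modules. In that case $\beta(x,y)<\infty$ for $x\prec y$, since $M(x)\to M(y)$ factors through a finite-dimensional space.

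Throughout, $X$ is a finitely triangulable space and a homology degree $k$ is fixed. For every continuous $f:X\to\R^m$, the module $x\mapsto H_k(\{f\preceq x\})$ is approximable, in singular or in \v{C}ech homology. Indeed, triangulate $X$ so that $f$ oscillates by at most $\eps$ on each simplex, and let $K_x$ be the union of the closed simplices on which $f\preceq x$. Then $K_x\subseteq\{f\preceq x\}\subseteq K_{x+\eps}$, and $x\mapsto H_k(K_x)$ is finitely presented.

An \emph{admissible line} has a unique parametrization $L(t)=p+tv$ with $\min_iv_i=1$ and $\sum_ip_i=0$. These lines form a space $\Lambda$ homeomorphic to $\R^{2m-2}$, and those of slope $1$ form a subspace $\Lambda_1$. We set $M_L(t):=M(L(t))$. For the module of $f$, this is the persistent homology of $f_L$. When $m=2$, the functions $f_L$ are the functions $f^*_{(a,b)}$ of \cite{CEF19}. Choosing another base point $p\in L$ translates all diagrams on $L$ by the same vector $(a,a)$. This is an isometry for $d$, and we make such changes freely.

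We use two results from \cite{CSGO}. A one-parameter module $V$ whose maps $V(s)\to V(t)$ have finite rank for $s<t$ has a persistence diagram $\dgm(V)$, and, counting its points with multiplicity,
\begin{equation}\label{rank}
\#\{A: A_1<s,\ A_2>t\}\le\operatorname{rank}\bigl(V(s)\to V(t)\bigr)\le\#\{A:A_1\le s,\ A_2\ge t\}.
\end{equation}
Moreover, $\delta$-interleaved modules of this kind have diagrams at bottleneck distance at most $\delta$ (Stability Theorem).

Since $L(t)+\delta\preceq L(t+\delta)$, a $\delta$-interleaving induces a $\delta$-interleaving on every admissible line. If $\Dm$ and $D_1$ denote the suprema of $d_B(\dgm(M_L),\dgm(N_L))$ over $\Lambda$ and $\Lambda_1$, we therefore have
\begin{equation}\label{ineq}
D_1\le\Dm\le d_I .
\end{equation}
For the modules of $f$ and $g$, the last term is at most $\|f-g\|$. Comparison with finitely presented modules shows that $\dgm(M_L)$ is a diagram in our sense whenever $M$ is approximable. It also gives the following bound.

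\begin{remark}\label{uniform}
If $d_I(M,F)<\eta$ and $F$ is finitely presented with $\nu$ generators, then each $\dgm(M_L)$ has at most $\nu$ points of height greater than $\eta$. Hence, for fixed $\eta$, a single bound holds for all lines and all modules in a $d_I$-compact family of approximable modules.
\end{remark}

\section{The position of births and deaths}\label{position}

Let $M$ be approximable and $\eta>0$. If $A\in\dgm(M_L)$ and $h(A)>\eta$, we call $L(A_1)$ an \emph{$\eta$-birth} of $M$ on $L$. If $A$ is proper, we call $L(A_2)$ an \emph{$\eta$-death}. Both are called \emph{$\eta$-endpoints}. We first describe them without reference to the line.

\begin{lemma}\label{jump}
Let $y\prec x\prec y'$.
\begin{enumerate}
\item If $x$ is an $\eta$-birth and $y'\prec q\preceq x+2\eta$, then $\beta(y,q)<\beta(y',q)$.
\item If $x$ is an $\eta$-death and $x-2\eta\preceq q\prec y$, then $\beta(q,y)>\beta(q,y')$.
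\end{enumerate}
\end{lemma}

\begin{proof}
We choose all parameters below outside the countable set of coordinates of points of $\dgm(M_L)$, so that equality holds in \eqref{rank}.

(1) Let $x=L(A_1)$. Take $s<A_1<s'$ with $y\preceq L(s)$ and $L(s')\preceq y'$, and take $t$ with $A_1+2\eta<t<A_2$. Then $q\preceq L(t)$, and $\beta(L(s),L(t))<\beta(L(s'),L(t))$ by \eqref{rank}. So $M(y)$ and $M(y')$ have different images in $M(L(t))$, and hence in $M(q)$.

(2) Let $x=L(A_2)$. Take $t<A_2<t'$ with $y\preceq L(t)$ and $L(t')\preceq y'$, and take $s$ with $A_1<s<A_2-2\eta$. Then $L(s)\preceq q$. By \eqref{rank}, some element of $M(L(s))$ is nonzero at $L(t)$ and zero at $L(t')$. Its image in $M(q)$ is nonzero at $y$ and zero at $y'$.
\end{proof}

In \cite{CEF19}, endpoints lie on finitely many curves along which the two coordinates never increase together. The next statement is our substitute for that fact.

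\begin{proposition}\label{cone}
For every $x\in\R^m$ and $\eta>0$ there is $\rho>0$ such that no $\eta$-endpoint $x'$ of $M$, on any line, satisfies both $\|x'-x\|<\rho$ and one of the relations $x'\prec x$, $x\prec x'$.
\end{proposition}

\begin{proof}
On $]-\eta,\eta[$, the functions $t\mapsto\beta(x+t,x+\eta)$ and $t\mapsto\beta(x-\eta,x+t)$ are monotone and integer-valued. Choose $\rho\in\,]0,\eta[$ so that both are constant on $[-\rho,0[$ and on $]0,\rho]$. An endpoint $x'$ as in the statement would satisfy $x+t\prec x'\prec x+t'$ for some $t,t'$ in the same one of these two intervals. Since $x+\eta\preceq x'+2\eta$ and $x'-2\eta\preceq x-\eta$, this contradicts Lemma~\ref{jump}.
\end{proof}

\begin{proposition}\label{switch}
If $x$ is an $\eta$-endpoint of $M$ on some admissible line, then it is an $\eta$-endpoint on the line of slope $1$ through $x$.
\end{proposition}

\begin{proof}
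Let $\mathcal D$ be the diagram on the line $t\mapsto x+t$. Choose $\eta'>\eta$ so that $x$ is still an $\eta'$-endpoint and $\pm2\eta'$ are not coordinates of points of $\mathcal D$. If $x$ is a birth, Lemma~\ref{jump} gives $\beta(x-t,x+2\eta')<\beta(x+t,x+2\eta')$ for $0<t<\eta'$. By \eqref{rank}, some $B\in\mathcal D$ has $|B_1|\le t$ and $B_2>2\eta'$. These points have height greater than $\eta'/2$, so there are finitely many of them. Letting $t\to0$, we find one with $B_1=0$. If $x$ is a death, the second part of Lemma~\ref{jump} gives in the same way a point with $B_1<-2\eta'$ and $B_2=0$.
\end{proof}

\section{The coherent $m$-dimensional matching distance}\label{coherent}

Let $f,g:X\to\R^m$ be continuous. Let $E_L$ be the set of pairs $(A,B)\in\dgm(f_L)\times\dgm(g_L)$ with $d(A,B)<\infty$, taken without multiplicities and with the maximum metric. It is compact and countable. By the Stability Theorem, it contains the graph of a matching and depends continuously on $L$ for the Hausdorff distance $d_H$.

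\subsection{Coherent matchings}
Monodromy can force several matchings to occur on the same line. We therefore follow relations instead of single matchings.

\begin{definition}\label{defCD}
A \emph{coherent matching} on a nonempty set $S\subseteq\Lambda$ is a family $R=(R_L)_{L\in S}$ of closed sets $R_L\subseteq E_L$ such that each $R_L$ contains the graph of a matching and $L\mapsto R_L$ is $d_H$-continuous. We set
\[
\cost(R_L):=\max_{(A,B)\in R_L}d(A,B),\qquad \coh(R):=\sup_{L\in S}\cost(R_L).
\]
The \emph{coherent matching distance} $CD_S(f,g)$ is the infimum of $\coh(R)$ over all such $R$.
\end{definition}

The family $(E_L)$ is always a coherent matching. For every $R$, the function $L\mapsto\cost(R_L)$ is continuous. Clearly $CD_S(f,f)=0$ and $\Dm\le CD_\Lambda$.

We say that $f$ and $g$ are \emph{separated} on $U$ if there is $c>0$ with the following property. For all $L\in U$, in each of the two diagrams, the points other than $\Delta$ are simple and any two distinct points, $\Delta$ included, are at distance greater than $2c$. This holds for the functions in the class $\mathcal F_{U,c}$ of \cite{CEF19}. In this case the Stability Theorem shows that the points of each diagram form a finite covering of $U$. The \emph{transport} of \cite{CEF19} is path lifting in these coverings. The distance defined there is the minimum, over the matchings $\sigma$ on a base line, of the supremum of the costs of all transports of $\sigma$.

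\begin{proposition}\label{agree}
If $U$ is open and connected and $f,g$ are separated on $U$, then $CD_U(f,g)$ equals the coherent matching distance of \cite{CEF19}.
\end{proposition}

\begin{proof}
The sets $E_L$ form a finite covering of $U$. A family of nonempty subsets is continuous exactly when it is locally constant in the trivializations, that is, invariant under transport. So the graphs of all transports of a matching of finite cost together form a coherent matching, and every coherent matching contains one of this form.
\end{proof}

\subsection{Existence and extension}
We now drop the separation assumption.

\begin{lemma}\label{equi}
For every $L_0\in\Lambda$ and $\eps>0$ there is a neighbourhood $W$ of $L_0$ with the following property. If $R$ is a coherent matching on a connected set $S\subseteq W$, then $d_H(R_L,R_{L'})\le\eps$ for all $L,L'\in S$.
\end{lemma}

\begin{proof}
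Being compact and countable, $E_{L_0}$ splits into finitely many disjoint compact sets of diameter less than $\eps/2$. Enlarge them to open sets $O_j$ of diameter less than $\eps$, at positive distance from each other. Choose $W$ so that $E_L\subseteq\bigcup_jO_j$ for $L\in W$. The set of indices $j$ for which $R_L$ meets $O_j$ is locally constant on $S$, and hence constant.
\end{proof}

An open set $U\subseteq\Lambda$ is \emph{locally connected along its boundary} if every $L\in\partial U$ has arbitrarily small neighbourhoods $W$ with $W\cap U$ connected. This holds for $\Lambda$ and for complements of finite sets. It also holds for the connected, relatively compact planar sets with $C^1$ boundary considered in \cite{CEF19}, since these lie on one side of each boundary curve.

\begin{proposition}\label{exist}
Let $U\subseteq\Lambda$ be open and nonempty. Then some coherent matching on $U$ has coherent cost $CD_U(f,g)$. If $U$ is locally connected along its boundary, every coherent matching on $U$ extends to $\overline U$ with the same coherent cost.
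\end{proposition}

\begin{proof}
We begin with an observation. Suppose that $L_n\to L$ and that closed sets $R_n\subseteq E_{L_n}$, each containing the graph of a matching $\sigma_n$, converge to a compact set $R_\infty$. Then $R_\infty\subseteq E_L$, and $R_\infty$ contains the graph of a matching. To see this, compose $\sigma_n$ on both sides with matchings between the diagrams on $L_n$ and on $L$ whose costs tend to $0$, and apply Lemma~\ref{limit}.

By Lemma~\ref{equi}, the coherent matchings on $U$ are equicontinuous. Their values at $L$ lie in the compact space of nonempty closed subsets of $E_L$. By the Arzel\`a--Ascoli theorem, a minimizing sequence has a subsequence converging pointwise to a continuous family. This family is a coherent matching by the observation, and it is optimal.

Now let $R$ be a coherent matching on $U$ and let $L_0\in\partial U$. Under the additional hypothesis, Lemma~\ref{equi} shows that $R_L$ satisfies the Cauchy condition as $L\to L_0$ in $U$. Taking limits defines a continuous extension to $\overline U$. It is a coherent matching by the observation, and its coherent cost is unchanged by continuity.
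\end{proof}

\begin{remark}\label{triangle}
We do not claim the triangle inequality for $CD_S$ without separation. It can be restored by using fewer relations. Require that the projections of $\{(L,A,B):(A,B)\in R_L\}$ onto $\{(L,A):A\in\dgm(f_L)\}$ and onto $\{(L,B):B\in\dgm(g_L)\}$, with $L\in S$, be open maps. Coherent matchings with this property include the identity and are closed under inversion and composition. Minimizing over them therefore gives a pseudo-metric on all continuous functions, which equals $CD_U$ in the separated case. Theorem~\ref{maxprinc} below concerns each coherent matching individually, so it applies to this variant as well.
\end{remark}

\section{A maximum principle for coherent matchings}\label{maximum}

Let $L$ have direction $v$ and let $z\in L$. The \emph{rotation of $L$ around $z$} is the path of lines through $z$ with directions $(1-\theta)v+\theta\one$, for $0\le\theta\le1$. Each of these vectors has least coordinate $1$, and the last line has slope $1$.

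\begin{definition}
Let $K\subseteq\Lambda$ be closed. A line $L\in K$ is an \emph{exit line} if its rotation around some $z\in L$ lies outside $K$ for arbitrarily small $\theta>0$. We write $\partial^+K$ for the closure of the set of exit lines.
\end{definition}

We have $\partial^+K\subseteq\partial K$. The set $\partial^+K$ is empty if $K=\Lambda$, and also if $K$ is defined by a bound $\|v\|\le\lambda$ on the direction.

\begin{theorem}[Maximum Principle]\label{maxprinc}
Let $R$ be a coherent matching on a closed set $K\subseteq\Lambda$. For every $L\in K$ there is a line $\hat L\in(K\cap\Lambda_1)\cup\partial^+K$ with $\cost(R_{\hat L})\ge\cost(R_L)$.
\end{theorem}

\begin{proof}
Put $r:=\cost(R_L)$. If $r=0$, rotate $L$ around any of its points until it is an exit line or has slope $1$. So assume $r>0$, and choose a pair $(A^0,B^0)\in R_L$ at distance $r$. Exchanging $f$ and $g$ if necessary, we may assume $h(A^0)\ge h(B^0)$. Then $h(A^0)\ge r$.

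Write $L(t)=p^0+tv$ and $C:=\max\{\|f\|,\|g\|\}$. For $\tau\in[0,1]$ and $p\in\R^m$ set
\[
v_\tau:=(1-\tau)v+\tau\one,\qquad L_{\tau,p}(t):=p+tv_\tau .
\]
We compute diagrams in these parametrizations and write $R_{\tau,p}$ for the corresponding translate of $R_{L_{\tau,p}}$. It depends continuously on $(\tau,p)$. The finite coordinates of the points of these diagrams are at most $C+\|p\|$ in absolute value, because the two filtering functions satisfy this bound. The set
\[
Q:=\bigl\{(\tau,p): L_{\tau,p}\in K,\ \ C+\|p\|\le(C+\|p^0\|)e^{\tau\|v\|}\bigr\}
\]
is compact. Fix $r'\in\,]0,r[$ and consider
\[
Z:=\bigl\{(\tau,p,A,B):(\tau,p)\in Q,\ (A,B)\in R_{\tau,p},\ h(A)\ge r,\ d(A,B)\ge r'\bigr\}.
\]
This set is compact and contains $(0,p^0,A^0,B^0)$. Take $(\tau,p,A,B)\in Z$ with $\tau$ maximal. We claim that $\tau=1$ or $L_{\tau,p}$ is an exit line. Suppose that neither holds.

If $B\ne\Delta$, then $r'\le\|A-B\|<\infty$, so there is an index $j$ with $A_j,B_j$ finite and $|A_j-B_j|\ge r'$. If $B=\Delta$, take $j=1$. We rotate around $z:=L_{\tau,p}(A_j)$. For $\tau'>\tau$ put $p':=p+A_j(v_\tau-v_{\tau'})$, so that $L_{\tau',p'}(A_j)=z$. Since $|A_j|\le C+\|p\|$,
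\[
C+\|p'\|\le(C+\|p\|)\bigl(1+(\tau'-\tau)\|v\|\bigr)\le(C+\|p^0\|)e^{\tau'\|v\|}.
\]
As $L_{\tau,p}$ is not an exit line, $(\tau',p')\in Q$ for $\tau'$ close to $\tau$. By continuity of $R$ we can choose $(A',B')\in R_{\tau',p'}$ tending to $(A,B)$ as $\tau'\to\tau$.

Let $A_j+\xi$ be a finite coordinate of $A$, or of $B$ if $B\neq\Delta$. Let $A_j+\xi'$ be the corresponding coordinate of $A'$ or $B'$. The associated endpoints are $x=z+\xi v_\tau$ and $x'=z+\xi'v_{\tau'}$. We have $x'\to x$, and the heights involved are bounded away from $0$. By Proposition~\ref{cone}, neither $x'\prec x$ nor $x\prec x'$ holds when $\tau'$ is close to $\tau$. Now $\xi\ge0$ and $\xi'<\xi$ would give $\xi'v_{\tau'}\prec\xi v_{\tau'}\preceq\xi v_\tau$, that is, $x'\prec x$. In the same way, $\xi\le0$ and $\xi'>\xi$ would give $x\prec x'$. Therefore
\[
\xi\ge0\ \Longrightarrow\ \xi'\ge\xi,\qquad\qquad \xi\le0\ \Longrightarrow\ \xi'\le\xi .
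\]

It follows that $A'_j=A_j$ and $h(A')\ge h(A)\ge r$. If $B\ne\Delta$, we also get $|A'_j-B'_j|\ge|A_j-B_j|\ge r'$, and so $d(A',B')\ge\min\{r',r\}=r'$. If $B=\Delta$, then $d(A',B')$ tends to $h(A)\ge r>r'$. In both cases $(\tau',p',A',B')\in Z$ for $\tau'$ close to $\tau$. This contradicts maximality and proves the claim.

Thus the continuous function $\cost(R_{\tau,p})$ has supremum at least $r'$ on the compact set of those $(\tau,p)\in Q$ for which $L_{\tau,p}\in\Lambda_1\cup\partial^+K$. This set does not depend on $r'$, so the maximum of the function on it is at least $r$.
\end{proof}

We can now state our main result on the coherent matching distance.

\begin{theorem}\label{main}
Let $X$ be finitely triangulable, let $m\ge2$, and let $f,g:X\to\R^m$ be continuous. Let $U\subseteq\Lambda$ be a nonempty open set, locally connected along its boundary. Then there is a coherent matching $R$ on $\overline U$ with $\coh(R)=CD_U(f,g)$, and every such $R$ has the following properties.
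\begin{enumerate}
\item $CD_U(f,g)=\sup\{\cost(R_L):L\in(\overline U\cap\Lambda_1)\cup\partial^+\overline U\}$. The supremum is attained if $\overline U$ is compact.
\item If $U$ is dense, in particular if $U=\Lambda$ or $\Lambda\setminus U$ is finite, then $CD_U(f,g)=\cost(R_{\hat L})$ for some line $\hat L$ of slope $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{exist} gives $R$, and Theorem~\ref{maxprinc} gives (1). If $U$ is dense, then $\partial^+\overline U=\emptyset$, and it remains to show that the supremum over $\Lambda_1$ is attained.

Write a line of slope $1$ as $t\mapsto p+t$ with $\min_ip_i=0$, and let $C$ be as above. Lower the coordinates $p_i>2C$ continuously to $2C$. The corresponding terms $f_i-p_i$ and $g_i-p_i$ stay at or below $-C$, so $f_L$ and $g_L$ do not change. Along this path, $\cost(R_L)$ is continuous and takes its values in a fixed countable set. Hence it is constant. The supremum can therefore be taken over the compact set of lines with $0\le p_i\le2C$ for all $i$.
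\end{proof}

\begin{remark}
Theorem~\ref{main} contains \cite[Thm.~5.4]{CEF19}. Under the hypotheses of that theorem, let $R$ be formed by the transports of an optimal matching $\sigma$, and extend it to $\overline U$, where $f$ and $g$ are still separated. Part (1) gives a pair at distance $CD_U(f,g)$ on a line $\hat L$ that has slope $1$ or lies in $\partial U$. Take an arc starting at $\hat L$ and otherwise contained in $U$. Transport along it takes the pair to a pair of $R$ over $U$, which belongs to a transport of $\sigma$. Concatenating, we get a path that lies in $U$ except possibly for its endpoint $\hat L$, and that transports $\sigma$ to a matching of cost $CD_U(f,g)$.
\end{remark}

\section{A maximum principle for deformations}\label{deformations}

The stability theorem of \cite{CEF19} requires $\|f-g\|$ to be smaller than the separation constant. We first show that some such condition is unavoidable. Our examples are functions on graphs, affine on each edge and taking comparable values at its two ends. Each sublevel set then deformation retracts onto the subgraph spanned by the vertices it contains.

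\begin{example}\label{unstable}
Take $m=2$ and $k=0$. Adapting the monodromy example of \cite{CEF13}, let $X$ be a path with five vertices, on which $f$ takes the successive values
\[
(-9,-9),\quad(18,20),\quad(0,-2),\quad(20,18),\quad(-2,0).
\]
Let $W\subseteq\Lambda$ be a small open disc around $L_0=\{x_1=x_2\}$. For $L\in W$, let $b_i$ and $e_i$ be the times at which $L$ crosses $x_i=0$ and $x_i=20$. The proper points of $\dgm(f_L)$ are $(b_1,e_1),(b_2,e_2)$ if $b_1>b_2$ and $e_1<e_2$, and $(b_1,e_2),(b_2,e_1)$ otherwise. They coincide only on $L_0$. During one turn around $L_0$, the pair $(b_1-b_2,e_1-e_2)$ runs through the four quadrants, and the two points are exchanged.

Fix $L\in W\setminus\{L_0\}$, with proper points $A,A'$. Let $g:=f+(\eps,0)$ with $\eps>0$ small. Its only singular line in $W$ is $L_0+(\eps,0)$. Remove from $W$ two small disjoint closed discs around the two singular lines. We obtain a set $U\ni L$ on which $f$ and $g$ are separated. A coherent matching on $U$ contains some pair $(A,B)$ on $L$. By transport around $L_0$ alone, it also contains $(A',B)$. Thus $CD_\Lambda(f,g)\ge CD_U(f,g)\ge d(A,A')/2$, a bound that does not depend on $\eps=\|f-g\|$.
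\end{example}

We now follow the diagrams while the module varies. A \emph{deformation} is a family $\mathcal M=(M_s)_{s\in[0,1]}$ of approximable modules. Its length for a pseudo-metric $D$ is the supremum of $\sum_iD(M_{s_{i-1}},M_{s_i})$ over the partitions of $[0,1]$. We write $\len_1$, $\len_{\mathrm{match}}$ and $\len_I$ for the lengths associated with $D_1$, $\Dm$ and $d_I$. By \eqref{ineq},
\[
\len_1\le\len_{\mathrm{match}}\le\len_I .
\]
Every homotopy $X\times[0,1]\to\R^m$ gives a deformation that is continuous for all three distances.

\subsection{The length for the matching distance}

\begin{theorem}\label{length}
If $\mathcal M$ is continuous for $\Dm$, then $\len_{\mathrm{match}}(\mathcal M)=\len_1(\mathcal M)$.
\end{theorem}

\begin{proof}
Fix $\eta>0$ and an admissible line $L$ with direction $v$. Let $\mathcal D_s$ be the diagram of $M_s$ on $L$. Obtain $\mathcal D^\eta_s$ by deleting the proper points of height at most $\eta$ and translating the remaining points of $\Delta^*$ by $(\eta,-\eta)$. Then $d_B(\mathcal D_s,\mathcal D^\eta_s)\le\eta$. We claim that every $\bar s\in[0,1]$ has a neighbourhood on which
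\begin{equation}\label{local}
d_B(\mathcal D^\eta_{\bar s},\mathcal D^\eta_s)\le\eps_s:=D_1(M_{\bar s},M_s).
\end{equation}

Let $\gamma_s:=\Dm(M_{\bar s},M_s)\ge\eps_s$. It tends to $0$ as $s\to\bar s$, so we may assume $\gamma_s<\eta/4$. Take an optimal matching between $\mathcal D_{\bar s}$ and $\mathcal D_s$. Consider one of its pairs $(A,B)$ with $\max\{h(A),h(B)\}>\eta$. Both heights exceed $\eta/2$, and $\|A-B\|\le\gamma_s$.

Let $A_j$ be finite and put $x:=L(A_j)$. By Proposition~\ref{switch}, $L(B_j)$ is an $\eta/2$-endpoint of $M_s$ on the line of slope $1$ through it. On that line the diagrams of $M_s$ and $M_{\bar s}$ are within $\eps_s$ of each other. So $M_{\bar s}$ has an $\eta/4$-endpoint $x'$ with
\[
x'-x=(B_j-A_j)v+t\one,\qquad|t|\le\eps_s .
\]
If $|B_j-A_j|>\eps_s$, then $x'\prec x$ or $x\prec x'$, because $v\succeq\one$. But $\|x'-x\|\le(\|v\|+1)\gamma_s$, and $x$ belongs to a finite set that does not depend on $s$. Proposition~\ref{cone} therefore excludes this for $s$ close to $\bar s$.

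Hence $\|A-B\|\le\eps_s$ for all these pairs. If one member of such a pair is deleted, the other has height at most $\eps_s$ after translation. The induced matching proves \eqref{local}.

By compactness, there is a partition of $[0,1]$ such that \eqref{local} holds for any two consecutive points, one of them playing the role of $\bar s$. Summing gives $d_B(\mathcal D_0,\mathcal D_1)\le\len_1(\mathcal M)+2\eta$. Since $\eta$ and $L$ are arbitrary, $\Dm(M_0,M_1)\le\len_1(\mathcal M)$. Applying this to subintervals completes the proof.
\end{proof}

\subsection{The length for the interleaving distance}
The diagrams do not determine the module, so a bound on $d_I$ requires us to construct morphisms. We use the \emph{smoothing}
\[
M^\eta(x):=\operatorname{im}\bigl(M(x-\eta)\to M(x+\eta)\bigr).
\]
The modules $M$ and $M^\eta$ are $\eta$-interleaved. A $\delta$-interleaving between $M$ and $N$ induces one between $M^\eta$ and $N^\eta$.

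\begin{lemma}\label{constant}
Let $M$ be approximable and let $L$ have slope $1$. Suppose that $[t,t']$ contains none of the numbers $A_1+\eta$, $A_2-\eta$ with $A\in\dgm(M_L)$ and $h(A)\ge\eta$. Then $M^\eta(L(t))\to M^\eta(L(t'))$ is an isomorphism.
\end{lemma}

\begin{proof}
The rank of this map is that of $M_L(t-\eta)\to M_L(t'+\eta)$. For $a\in\{t,t'\}$, the dimension of $M^\eta(L(a))$ is the rank of $M_L(a-\eta)\to M_L(a+\eta)$. A point $A$ with $A_1\le a-\eta$ and $A_2\ge a+\eta$ has height at least $\eta$. By hypothesis it satisfies $A_1<t-\eta$ and $A_2>t'+\eta$. So, by \eqref{rank}, neither dimension exceeds the rank of the map.
\end{proof}

Composing $n$ consecutive $\delta$-interleavings gives the bound $n\delta$. The main point of the next lemma is that its error term does not depend on $n$.

\begin{lemma}\label{chain}
Let $M_0,\dots,M_n$ be approximable modules, consecutive ones being $\delta$-interleaved with $\delta>0$. Suppose that
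\[
\ell:=\sum_{i=1}^nD_1(M_{i-1},M_i)<\eta/2 .
\]
Suppose also that on each line of slope $1$ the diagram of $M_0$ has at most $\nu$ points of height greater than $\eta/2$, where $\nu\ge1$. Then $M_0^\eta$ and $M_n^\eta$ are $(\ell+8\nu\delta)$-interleaved.
\end{lemma}

\begin{proof}
Put $\eps_i:=D_1(M_{i-1},M_i)$, $\ell_i:=\eps_1+\dots+\eps_i$, $\kappa:=4\nu\delta$ and $P_i:=M_i^\eta$. Fix interleaving maps $\varphi_i:P_{i-1}(x)\to P_i(x+\delta)$ and $\psi_i:P_i(x)\to P_{i-1}(x+\delta)$. We say that two elements of $P_i$ \emph{agree at $y$} if they have the same image in $P_i(y)$.

\smallskip
\emph{Step 1: choice of levels.} We show that for every $u\in\R^m$ there are numbers $0=c_0\le c_1\le\dots\le c_n$ such that, for $1\le i\le n$,
\begin{equation}\label{levels}
\ell_i\le c_i\le\ell_i+\kappa\quad\text{and}\quad P_i(u+c_i)\to P_i(u+c_i+\delta)\text{ is an isomorphism.}
\end{equation}

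On the line $t\mapsto u+t$, choose optimal matchings $\sigma_i$ from the diagram of $M_{i-1}$ to that of $M_i$. Start from a point $A^0$ of the diagram of $M_0$ with $h(A^0)>\eta/2$. Set $A^i:=\sigma_i(A^{i-1})$ if $h(A^{i-1})>\eta/2$, and $A^i:=A^{i-1}$ otherwise. Since $\eps_i<\eta/2$, we have $A^i\neq\Delta$ and $\|A^i-A^{i-1}\|\le\eps_i$. Every point of height at least $\eta$ in the diagram of $M_i$ is one of the points $A^i$, because its successive preimages have height at least $\eta-\ell>\eta/2$.

The finite numbers $A^i_1+\eta-\ell_i$ and $A^i_2-\eta-\ell_i$ thus form at most $2\nu$ sequences $(e(i))_{0\le i\le n}$, each of them nonincreasing. Set $a_0:=0$. To define $a_i$, start from $a=a_{i-1}$ and replace $a$ by $a+2\delta$ as long as $[a,a+\delta]$ contains some $e(i)$. After a replacement caused by $e$, the value of $a$ exceeds $e(i')$ for all $i'\ge i$. Each sequence therefore causes at most one replacement in the whole process, and $a_n\le\kappa$. By Lemma~\ref{constant}, the numbers $c_i:=\ell_i+a_i$ satisfy \eqref{levels}.

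\smallskip
\emph{Step 2: construction of a morphism.} A \emph{thread at $u$} is a sequence $(x_0,\dots,x_n)$ with $x_i\in P_i(u+\ell_i)$, such that $\varphi_i(x_{i-1})$ and $x_i$ agree at $u+\ell_i+\delta$ for $1\le i\le n$. The threads at $u$ form a vector space. The structure maps send them to threads at any $u'\succeq u$. We need two properties.
\begin{itemize}
\item[(a)] For each $x\in P_0(u)$, some thread at $u+\kappa$ starts with the image of $x$.
\item[(b)] A thread at $u$ starting with $0$ has zero image at $u+\kappa$.
\end{itemize}

For (a), set $z_0:=x$. Given $z_{i-1}\in P_{i-1}(u+c_{i-1})$, use \eqref{levels} to find $z_i\in P_i(u+c_i)$ agreeing with $\varphi_i(z_{i-1})$ at $u+c_i+\delta$. The images of the $z_i$ in $P_i(u+\kappa+\ell_i)$ form the required thread.

For (b), we show by induction that $x_i$ vanishes at $u+c_i$. If $x_{i-1}$ vanishes at $u+c_{i-1}$, then $\varphi_i(x_{i-1})$ vanishes at $u+c_i+\delta$. So does $x_i$, since $c_i\ge\ell_i$. By \eqref{levels}, $x_i$ already vanishes at $u+c_i$. As $c_i\le\ell_i+\kappa$, this proves (b).

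For $x\in P_0(u)$, choose a thread as in (a), and let $\Phi(x)$ be the image of its last entry in $P_n(u+\ell+2\kappa)$. By (b), applied at $u+\kappa$, this does not depend on the thread. Linear combinations and images of threads are threads. Hence $\Phi$ is linear and commutes with the structure maps for all $u\preceq u'$ in $\R^m$.

\smallskip
\emph{Step 3: the interleaving identities.} The sequences $(A^i)$ of Step 1 can also be read backwards. Steps 1 and 2 therefore apply to $P_n,\dots,P_0$ and the maps $\psi_i$, with the same $\kappa$. They give a morphism $\Psi:P_n(w)\to P_0(w+\ell+2\kappa)$, defined by means of \emph{reverse threads}. A reverse thread at $w$ has entries $y_i\in P_i(w+\ell-\ell_i)$ such that $\psi_i(y_i)$ and $y_{i-1}$ agree at $w+\ell-\ell_{i-1}+\delta$.

Let $(x_i)$ be a thread at $u+\kappa$ defining $\Phi(x)$. Applying $\psi_i$ to the thread condition shows that $x_{i-1}$ and $\psi_i(x_i)$ agree at $u+\kappa+\ell_i+2\delta$. Put $w:=u+\ell+3\kappa$. Since $\delta\le\kappa$, they agree at $w$. So the images $y_i$ of the $x_i$ in $P_i(w+\ell-\ell_i)$ form a reverse thread at $w$. Its entry $y_n$ is the image of $\Phi(x)\in P_n(w-\kappa)$. Hence $\Psi\Phi(x)$ is the image of $y_0$, that is, the image of $x$ in $P_0(u+2\ell+4\kappa)$. The identity for $\Phi\Psi$ follows by symmetry.
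\end{proof}

\begin{theorem}\label{isometry}
If a deformation $\mathcal M$ is continuous for $d_I$, then
\[
\len_1(\mathcal M)=\len_{\mathrm{match}}(\mathcal M)=\len_I(\mathcal M).
\]
Consequently, for all approximable modules $M$ and $N$,
\[
d_I(M,N)=\inf_{\mathcal M}\len_1(\mathcal M),
\]
where $\mathcal M$ ranges over the $d_I$-continuous deformations from $M$ to $N$. If $M$ and $N$ are finitely presented, deformations through finitely presented modules suffice.
\end{theorem}

\begin{proof}
For the first assertion it is enough to prove $d_I(M_0,M_1)\le\len_1(\mathcal M)$, since this can then be applied to subintervals. We may assume that $\len_1(\mathcal M)$ is finite. The deformation is $D_1$-continuous, so the $D_1$-length of its restriction to $[0,s]$ is a continuous function of $s$.

Fix $\eta>0$. By Remark~\ref{uniform}, some $\nu\geq1$ bounds the number of points of height greater than $\eta/2$ in all diagrams of all the $M_s$. Divide $[0,1]$ into finitely many intervals of $D_1$-length less than $\eta/2$. Let $[s,s']$ be one of them, with length $\lambda$. For any $\delta>0$, uniform continuity gives a partition of $[s,s']$ whose consecutive modules are $\delta$-interleaved. Lemma~\ref{chain} yields $d_I(M_s^\eta,M_{s'}^\eta)\le\lambda+8\nu\delta$. Letting $\delta\to0$ and then summing over the intervals, we get $d_I(M_0^\eta,M_1^\eta)\le\len_1(\mathcal M)$. Thus $d_I(M_0,M_1)\le\len_1(\mathcal M)+2\eta$ for every $\eta>0$.

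It remains to find deformations whose $d_I$-length is close to $d_I(M,N)$, when this is finite. For finitely presented modules this is a result of Vipond \cite{Vi}: they form a length space for $d_I$. In general, given $\eps>0$, choose finitely presented modules $F_j$, $j\in\mathbb Z$, tending to $M$ as $j\to-\infty$ and to $N$ as $j\to+\infty$, with $\sum_jd_I(F_j,F_{j+1})<d_I(M,N)+\eps$. Join $F_j$ to $F_{j+1}$ by a path of length less than $d_I(F_j,F_{j+1})+2^{-|j|}\eps$. The concatenation of these paths extends continuously to a deformation from $M$ to $N$, of length less than $d_I(M,N)+4\eps$.
\end{proof}

\begin{remark}
Let $\widehat D(M,N)$ be the infimum of $\len_1$ over the larger class of $\Dm$-continuous deformations from $M$ to $N$. This pseudo-metric is measured on lines of slope $1$. It depends only on the persistent Betti numbers, since modules sharing them are at $\Dm$-distance $0$. By Theorems~\ref{length} and~\ref{isometry}, $\Dm\le\widehat D\le d_I$. In particular it is stable for all continuous filtering functions, with no auxiliary set $U$ and no separation constant.
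\end{remark}

\section{Relation with the classical matching distance}\label{classical}

The results of \cite{EFQT,FMQT,BBHLMS} all leave room for lines of other slopes in the computation of $\Dm$. The following example shows how large their contribution can be.

\begin{proposition}\label{sharp}
For every integer $n\ge2$ there are a finite graph $X$ and continuous functions $f,g:X\to\R^2$ such that, in degree $0$,
\[
D_1(f,g)=0,\qquad\Dm(f,g)\ge\frac n{n+2},\qquad\|f-g\|=1 .
\]
\end{proposition}

\begin{proof}
Put $a_0=a_0'=(0,0)$, $a_1=(1,0)$, $a_1'=(0,1)$ and $q=(n,n+2)$. Let $G_i$ be the set of $x$ with $x\succeq a_i$ or $x\succeq a_i'$. Let $H_{ij}$ be a hexagon whose successive vertices carry the values
\[
(-1,-1),\quad q+a_j,\quad a_i,\quad a_i+a_i',\quad a_i',\quad q+a_j' .
\]
Let $X$ consist of two hexagons glued at their first vertices. Define $f$ by $H_{00},H_{11}$ and $g$ by $H_{01},H_{10}$. Then $\|f-g\|=1$.

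Let $b_i$ and $e_j$ be the times at which a line $L$ enters $G_i$ and $q+G_j$. The hexagon $H_{ij}$ contributes the proper point $(b_i,e_j)$. So the proper points of $\dgm(f_L)$ are $(b_0,e_0),(b_1,e_1)$, and those of $\dgm(g_L)$ are $(b_0,e_1),(b_1,e_0)$. The points at infinity coincide.

The two diagrams are therefore equal unless $L$ meets both $G_0\setminus G_1=[0,1[^2$ and its translate by $q$. No line of slope $1$ does so. On the line through $0$ and $q$ we have $b_1-b_0=e_1-e_0=n/(n+2)$ and $e_0-b_0=n$. The bottleneck distance there is $n/(n+2)$.
\end{proof}

Thus no inequality $\Dm(f,g)\le C\,D_1(f,g)+\theta\|f-g\|$ with $\theta<1$ holds in general. For these functions, the line $\hat L$ of Theorem~\ref{main} carries two equal diagrams, and coherence forces a pairing of distinct points on it.

\begin{remark}\label{exitneeded}
The same functions show that exit lines cannot be omitted from Theorem~\ref{main}(1), even if $U$ contains lines of slope $1$. Consider the arc of lines $t\mapsto t(1,\lambda)$ with $1\le\lambda\le(n+2)/n$. On it, $b_1-b_0=1/\lambda$ and $e_1-e_0\le1/\lambda$, and $e_1=e_0$ unless $\lambda>(n+2)/(n+1)$. Pairing points with equal births is coherent, and costs at most $(n+1)/(n+2)$ on the arc. Fix $\theta$ strictly between this number and $1$, and let $U$ be a sufficiently thin disc around the arc. Then $0<CD_U(f,g)<\theta$. On the lines of slope $1$ in $\overline U$, the two diagrams coincide and their distinct points are at distance greater than $\theta$. No pair on these lines realizes $CD_U(f,g)$.
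\end{remark}

\section{Conclusions}

Once the coherent matching distance is defined over all admissible lines, it is attained on a line of slope $1$, for every number of parameters and all continuous filtering functions. Along continuous deformations, the same lines determine the length for both the matching distance and the interleaving distance. Our examples show that coherence cannot be dropped and that, on restricted sets of lines, exit lines must be kept.

Some questions remain open. We have not decided whether Theorem~\ref{isometry} holds for all modules with finite persistent Betti numbers, since our proof uses the uniform bound of Remark~\ref{uniform}. We also do not know how far $\widehat D$ can be from $\Dm$. Finally, our results identify the lines on which a coherent matching or a deformation should be measured, but they do not provide an algorithm for finding an optimal one.

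\end{document}
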